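\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Azero}{\mathcal{A}_0}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Vect}{\operatorname{Vect}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Time-periodic subsolutions by Perron's method]{Subsolutions of time-periodic Hamilton-Jacobi equations by Perron's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Massart's theorem that a time-periodic Hamilton-Jacobi equation has a $C^1$ critical subsolution, strict outside the Aubry set. The regularity comes from a minimality argument, with no smoothing. We also recover his application to the Minimal Action.
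\end{abstract}
\maketitle

\section{Introduction}

Our aim in this note is to give an elementary, self-contained proof of the main theorem of \cite{Massart}.

Throughout, $M$ is a closed connected manifold, $\T=\R/\Z$, and $H\colon T^*M\times\T\to\R$ satisfies the hypotheses of \cite{Mather91}: it is $C^2$, it is superlinear with positive definite Hessian in each fibre, and its flow is complete. A subsolution at level $c$ is a $C^1$ function $u$ on $M\times\T$ such that
\[
\partial_t u+H(x,\partial_x u,t)\leq c .
\]
It is strict at the points where this inequality is strict. Constants are subsolutions when $c$ is large, and evaluation at a maximum of $u$ shows that there is no subsolution when $c<\min H(x,0,t)$. So the infimum $\alpha(H)$ of the levels that have a subsolution is finite. Subsolutions at level $\alpha(H)$ are called critical. The Aubry set $\Azero$ is defined in Section~\ref{action}.

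\begin{theorem}[Massart]\label{main}
The Hamiltonian $H$ has a $C^1$ critical subsolution that is strict everywhere outside $\Azero$.
\end{theorem}

The autonomous case is due to Fathi and Siconolfi \cite{FS}. They construct a Lipschitz strict subsolution whose differential is continuous on the Aubry set, and then smooth it with partitions of unity. Massart applies their smoothing theorem to a weak KAM solution for $H+W$, where the potential $W$ comes from an estimate involving the Peierls barrier and conjugate pairs. The shortest proof known to us is Bernard's \cite{Bernard07}, written for autonomous Hamiltonians (see \cite{BZ} for discrete time). It composes the two Lax-Oleinik semigroups and rests on uniform short-time $C^2$ estimates for the Cauchy problem. It gives $C^{1,1}$ regularity, which we do not claim.

Our proof rests on the following observation. Consider the non-negative functions that are touched from above, at each point, by a quadratic polynomial which lies in a fixed ball and satisfies the Hamilton-Jacobi inequality at that point. \emph{The smallest such function is $C^1$.} Indeed, at a corner, the average of two touching polynomials would satisfy the inequality strictly and lie in the interior of the ball, so we could use it to cut the corner off. This argument (Proposition~\ref{perron}) involves neither the dynamics nor the Aubry set. The dynamics only supplies one function to start from, and we give it by a formula (Proposition~\ref{start}). From the calculus of variations we need Tonelli's theorem and the first variation formula. No weak KAM solution, semigroup or approximation theorem is used.

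Several ingredients are borrowed. Cutting an extremal function with a test function is Perron's method, in the form given by Ishii \cite{Ishii}. Extremal envelopes have been used to prove Ilmanen's insertion lemma \cite{FZ,Krystof}, where the constraint bears on the values of the function rather than on its differential. The two lemmas of Section~\ref{prelim} are classical \cite{Mather91,Bernard08}. Action potentials based at a point, and countable convex combinations of them, are used in \cite{FS}. Strictness is encoded by a potential $W$ in \cite{Massart,Bernard07}. What we have not found elsewhere is Proposition~\ref{perron}, with its use of a strictly convex ball of test functions, and the penalty in formula~\eqref{f}.

Theorem~\ref{main} is proved in Sections~\ref{prelim} and~\ref{subsolutions}. In Section~\ref{minimal} we deduce from it Massart's result on the faces of Mather's $\alpha$-function.

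\section{Preliminaries}\label{prelim}

\subsection{Action and Aubry set}\label{action}
Subtracting a constant from $H$, we assume $\alpha(H)=0$. Put $N=M\times\T$. For $z=(x,t)\in N$ and $P=(p,\tau)\in T^*_zN$, set
\[
\HH(z,P)=\tau+H(x,p,t),
\]
so that critical subsolutions are defined by $\HH(z,d_zu)\leq0$. The function $\HH$ is convex in $P$, and for every $c\in\R$,
\begin{equation}\label{mid}
P_1\neq P_2,\quad \HH(z,P_1)\leq c,\quad \HH(z,P_2)\leq c
\quad\Longrightarrow\quad \HH\Bigl(z,\frac{P_1+P_2}{2}\Bigr)<c .
\end{equation}
If $p_1\neq p_2$, this follows from the strict convexity of $H$. If $p_1=p_2$, then $\tau_1\neq\tau_2$, so one of the two assumed inequalities is strict.

Let $L(x,v,t)=\max_p\,(p\cdot v-H(x,p,t))$ be the Lagrangian. It is $C^2$ and uniformly superlinear, and its Euler-Lagrange flow is complete. For $y=(x_0,r)$ and $z=(x,t)$ in $M\times\R$, with duration $t-r>0$, set
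\[
A(y,z)=\inf\int_r^t L(\gamma(s),\dot\gamma(s),s)\,ds,
\]
where $\gamma$ runs over the absolutely continuous curves from $x_0$ to $x$. Tonelli's theorem states that, under our hypotheses, this infimum is attained and every minimizer is a $C^2$ solution of the Euler-Lagrange equation (\cite{Mather91}; see also \cite[Section 1]{Bernard08}).

Write $\sigma(x,t)=(x,t+1)$. The Aubry set is the zero set of the Peierls barrier on the diagonal:
\[
\Azero=\Bigl\{z\in N:\ \liminf_{n\to\infty}A(z,\sigma^nz)=0\Bigr\}.
\]
Here, and in the next lemma, any lift of $z$ to $M\times\R$ may be used.

\begin{lemma}\label{loops}
There is $C\geq0$ such that $A\geq-C$ everywhere, and $A\leq C$ for durations in $[1,2]$. The number $\delta(z)=\inf_{n\geq1}A(z,\sigma^nz)$ is non-negative, and vanishes exactly when $z\in\Azero$.
\end{lemma}

\begin{proof}
For each $c>0$ there is a subsolution $u$ at level $c$, and $\frac{d}{ds}u(\gamma(s),s)\leq L+c$ along any curve. Hence $A(z,\sigma^nz)\geq-cn$, and letting $c\to0$ gives $\delta\geq0$. The upper bound on $A$ is obtained from geodesics of any Riemannian metric. Every curve can be completed to a loop of integer duration by a piece of duration in $[1,2]$, so $A\geq-C$.

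Clearly $\delta=0$ on $\Azero$. Conversely, if $\delta(z)=0$, take a loop at $z$ of action at most $j^{-2}$ and run through it $j$ times. The result has duration at least $j$ and action at most $1/j$, so $z\in\Azero$.
\end{proof}

\subsection{An estimate}
Embed $M$ in a Euclidean space, and $\T$ in the plane as a circle of length one. Then $N$ is a submanifold of some $\R^k$, and $N$ and $M\times\R$ inherit Riemannian metrics. Let $\pi$ be the nearest-point projection onto $N$, which is smooth near $N$. A covector $P\in T_z^*N$ acts on $\R^k$ through the orthogonal projection $d_z\pi$. For points of $M\times\R$, the notation $z'-z$ stands for the difference of their images in $\R^k$.

\begin{lemma}\label{estimate}
For each $b>0$ there is a constant $K$ with the following properties. If the duration from $y$ to $z$ is at least $b$, then the minimizers from $y$ to $z$ have speed at most $K$. Moreover, there is $P\in T_z^*N$ with $|P|\leq K$ and $\HH(z,P)=0$ such that
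\[
A(y',z')\leq A(y,z)+K|y'-y|+P\cdot(z'-z)+K|z'-z|^2
\]
whenever $y',z'$ are within distance $1/K$ of $y,z$ in $M\times\R$.
\end{lemma}

\begin{proof}
In this proof, all bounds depend on $b$ but not on $y,z$. Let $\gamma\colon[r,t]\to M$ be a minimizer. Each subarc of duration $b$ is minimizing, so its action is bounded above, by comparison with a geodesic. By superlinearity, its speed is bounded at some instant. Since the flow is complete, the orbits of a compact set stay in a compact set for times in $[-b,b]$. So the speed is bounded along all of $\gamma$.

Let $\Gamma(s)=(\gamma(s),s)\in N$. For small $\eta,\zeta\in\R^k$, deform it into
\[
(\xi(s),\theta(s))=\pi\Bigl(\Gamma(s)+\bigl(1-\tfrac{s-r}{b}\bigr)_+\,\eta+\bigl(1-\tfrac{t-s}{b}\bigr)_+\,\zeta\Bigr)\in M\times\T .
\]
For $\eta,\zeta$ in a ball of fixed radius we have $\dot\theta\geq1/2$. So this is the graph of a curve in $M$, whose action is
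\[
S(\eta,\zeta)=\int_r^t L\bigl(\xi,\dot\xi/\dot\theta,\theta\bigr)\,\dot\theta\,ds .
\]
The speed is bounded and only two intervals of length $b$ are affected. Hence $S$ is $C^2$, with bounded first and second derivatives on that ball. We have $S(0,0)=A(y,z)$ and $A(y',z')\leq S(y'-y,z'-z)$, so Taylor's formula gives the inequality with $P=\partial_\zeta S(0,0)$. By the first variation formula for an extremal, $P=(p,-H(x,p,t))$, where $x=\gamma(t)$ and $p=\partial_vL(x,\dot\gamma(t),t)$. Thus $\HH(z,P)=0$.
\end{proof}

\subsection{From the estimate to a first subsolution}

\begin{definition}\label{semi}
Let $\FF$ be a function on $T^*N$. A bounded function $w\colon N\to\R$ is a semiconcave subsolution for $\FF$ if there is a constant $K$ such that, for each $z\in N$, some $P\in T_z^*N$ satisfies $|P|\leq K$, $\FF(z,P)\leq0$ and
\[
w(z')\leq w(z)+P\cdot(z'-z)+K|z'-z|^2\qquad\text{for all }z'\in N.
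\]
\end{definition}

Since $w$ is bounded and $K$ may be increased, it suffices to check the last inequality for $z'$ within a fixed distance of $z$.

\begin{proposition}\label{start}
Let $z_0\in N$. There is a continuous function $W\geq0$ on $N$, with $W(z_0)>0$ if $z_0\notin\Azero$, such that $\HH+W$ has a semiconcave subsolution.
\end{proposition}

\begin{proof}
Lift $z_0$ to $(x_0,t_0)$, take $0<a<1/2$, and put $y=(x_0,t_0-a)$. For $z\in M\times\R$, let $s(z)$ be the duration from $y$ to $z$. When $s(z)>0$, set
\begin{equation}\label{f}
f(z)=A(y,z)+\frac{a^2}{s(z)} .
\end{equation}
Define $w$ at a point of $N$ as the infimum of $f$ over the lifts of that point with $s>0$.

By Lemma~\ref{loops}, $-C\leq w\leq C+1$. Lifts with $s<b:=a^2/(2C+2)$ have $f\geq C+2$, so they may be ignored. At any other lift $z$, apply Lemma~\ref{estimate} to the first term of \eqref{f} and Taylor's formula to the second. We get a covector $P$ with $|P|\leq K$ such that
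\begin{equation}\label{support}
f(z')\leq f(z)+P\cdot(z'-z)+K|z'-z|^2,\qquad \HH(z,P)=-\frac{a^2}{s(z)^2},
\end{equation}
for $z'$ within distance $1/K$ of $z$, where $K$ depends only on $a$. Use this along a minimizing sequence of lifts of a given point, and take a limit point of the covectors $P$. This shows that $w$ is a semiconcave subsolution for $\HH$. If $z_0\in\Azero$, we take $W=0$.

Suppose now that $z_0\notin\Azero$, so that $\delta=\delta(z_0)>0$. Let $z$ be at distance less than $a$ from $z_0$, so that $0<s(z)<2a<1$. The lifts to be considered are then the $\sigma^nz$ with $n\geq0$. For small $a$, Lemma~\ref{estimate} with $b=1$ gives, uniformly in $z$ and in $n\geq1$,
\[
\delta\leq A(z_0,\sigma^nz_0)\leq A(y,\sigma^nz)+O(a)\leq f(\sigma^nz)+O(a).
\]
On the other hand, the constant curve gives $f(z_0)\leq a\max_tL(x_0,0,t)+a$. Fix $a$ so small that $f(z_0)<\delta/2<f(\sigma^nz)$ for all such $z$ and all $n\geq1$. By \eqref{support}, $f<\delta/2$ on a neighbourhood $U$ of $z_0$, which we take inside the ball of radius $a$. For $z\in U$, the infimum defining $w$ is therefore attained at $z$ itself, and \eqref{support} gives $\HH(z,P)\leq-1/4$. Any continuous $W$ supported in the projection of $U$, with $0\leq W\leq1/4$ and $W(z_0)>0$, has the required property.
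\end{proof}

\section{Subsolutions}\label{subsolutions}

The next proposition is the heart of the proof. It holds for any closed submanifold $N$ of $\R^k$.

\begin{proposition}\label{perron}
Let $\FF\colon T^*N\to\R$ be continuous. Assume that $\FF(z,(P_1+P_2)/2)<0$ whenever $P_1\neq P_2$, $\FF(z,P_1)\leq0$ and $\FF(z,P_2)\leq0$. If $\FF$ has a semiconcave subsolution, then there is a $C^1$ function $u$ with $\FF(z,d_zu)\leq0$ for all $z\in N$.
\end{proposition}

\begin{proof}
Put a Euclidean norm on the finite-dimensional space of polynomials of degree at most two on $\R^k$, and let $B$ be a closed ball for this norm. We write $d_zq$ for the differential of the restriction of $q$ to $N$. For $v\colon N\to\R$ and $z\in N$, set
\[
B_z(v)=\{q\in B:\ q\geq v\text{ on }N,\quad q(z)=v(z),\quad \FF(z,d_zq)\leq0\}.
\]
Call $v$ \emph{admissible} if $v\geq0$ and $B_z(v)\neq\emptyset$ for every $z$. The given subsolution is admissible once we add a constant to it and take $B$ large enough, because the polynomials in Definition~\ref{semi} have bounded coefficients. Let $u$ be the pointwise infimum of all admissible functions.

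\smallskip
\emph{Step 1: $u$ is admissible.} Given $z$, choose admissible functions $v_j$ with $v_j(z)\to u(z)$, and $q_j\in B_z(v_j)$. Since $q_j\geq v_j\geq u$, any limit point of $(q_j)$ in the compact set $B$ belongs to $B_z(u)$. It follows that $u$ is Lipschitz, since the elements of $B$ are uniformly Lipschitz on $N$.

\smallskip
\emph{Step 2: all elements of $B_z(u)$ have the same differential at $z$.} If $u(z)=0$, they all have a minimum on $N$ at $z$, and the claim holds. Suppose that $u(z)>0$ and that $q_1,q_2\in B_z(u)$ have different differentials at $z$. Their average $q$ lies in the interior of $B$, and satisfies
\[
q\geq u,\qquad q(z)=u(z)>0,\qquad \FF(z,d_zq)<0 .
\]
For $\epsilon>0$ put
\[
q_\epsilon(z')=q(z')+\epsilon|z'-z|^2-\epsilon^2 .
\]
Since $q\geq u$, the set $V=\{z'\in N: q_\epsilon(z')<u(z')\}$ lies in the ball $|z'-z|<\sqrt\epsilon$. So for small $\epsilon$ we have $q_\epsilon\in B$, and at every $z'\in V$ we have $q_\epsilon(z')>0$ and $\FF(z',d_{z'}q_\epsilon)<0$. Then $v=\min(u,q_\epsilon)$ is admissible: it is non-negative, and $B_{z'}(v)$ contains $q_\epsilon$ if $z'\in V$, and contains $B_{z'}(u)$ if $z'\notin V$. But $v(z)=u(z)-\epsilon^2$, which contradicts the definition of $u$.

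\smallskip
\emph{Step 3: $u$ is $C^1$.} Let $P(z)$ be the common differential found in Step~2. If $z_j\to z$ and $q_j\in B_{z_j}(u)$, then every limit point of $(q_j)$ lies in $B_z(u)$. Hence $P$ is continuous. In a chart, using a polynomial that touches $u$ at $z'$ and one that touches it at $z$, we get
\[
P(z')\cdot(z'-z)-O(|z'-z|^2)\leq u(z')-u(z)\leq P(z)\cdot(z'-z)+O(|z'-z|^2).
\]
So $u$ is $C^1$ with $d_zu=P(z)$, and $\FF(z,P(z))\leq0$ by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $z_0\in N$, and let $W$ be given by Proposition~\ref{start}. By \eqref{mid}, Proposition~\ref{perron} applies to $\FF=\HH+W$. It gives a $C^1$ critical subsolution, which is strict at $z_0$ if $z_0\notin\Azero$. If $\Azero=N$, we are done.

Otherwise, since the set where a $C^1$ subsolution is strict is open, there is a sequence $(u_j)$ of $C^1$ critical subsolutions such that each point outside $\Azero$ is a point of strictness of some $u_j$. Choose $c_j>0$ with $\sum c_j=1$ and $\sum c_j\|u_j\|_{C^1}<\infty$. Then $u=\sum c_ju_j$ is $C^1$, and by convexity
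\[
\HH(z,d_zu)\leq\sum_j c_j\,\HH(z,d_zu_j).
\]
The right-hand side is non-positive everywhere and negative outside $\Azero$.
\end{proof}

\section{Minimal Action}\label{minimal}

\subsection{Preliminaries}
Let $\omega$ be a smooth closed one-form on $M$ of class $c$. The Hamiltonian $H(x,p+\omega_x,t)$ satisfies our hypotheses, since its flow is conjugate to that of $H$. Its critical value is Mather's $\alpha(c)$. The function $\alpha$ is convex, and we still assume $\alpha(0)=0$.

A continuous closed one-form on $N$, of class $(c,\tau)\in H^1(M,\R)\times\R$, can be written $\eta=\omega+\tau\,dt+du$ with $u$ of class $C^1$. Call $\eta$ \emph{subcritical} if $\HH(z,\eta_z)\leq0$ everywhere. This says that $u$ is a subsolution at level $-\tau$ for $H(x,p+\omega_x,t)$. So Theorem~\ref{main} gives
\begin{equation}\label{classes}
(c,\tau)\text{ contains a subcritical form}\iff\alpha(c)\leq-\tau .
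\end{equation}

Following \cite{Massart}, we consider three subspaces of $H^1(M,\R)$.
\begin{itemize}
\item $E_0$ consists of the $c$ such that some class $(c,\tau)$ contains a smooth closed form whose support misses $\Azero$.
\item $G_0$ consists of the $c$ such that some class $(c,\tau)$ contains a continuous closed form vanishing at each point of $\Azero$.
\item $\Vect F_0$ is the direction of the largest face of $\alpha$ having $0$ in its relative interior. That is, $c\in\Vect F_0$ when $\alpha$ is affine on $[-\epsilon c,\epsilon c]$ for some $\epsilon>0$. By convexity this amounts to $\alpha(\epsilon c)+\alpha(-\epsilon c)\leq0$.
\end{itemize}

\begin{theorem}[Massart]
We have $E_0\subset\Vect F_0\subset G_0$.
\end{theorem}

\subsection{Proof of the first inclusion}
Let $\eta$ be a closed form of class $(c,\tau)$ whose support misses $\Azero$, and let $u$ be given by Theorem~\ref{main}. Since $u$ is strict on the compact support of $\eta$, both forms $du\pm\epsilon\eta$ are subcritical for small $\epsilon>0$. By \eqref{classes}, $\alpha(\pm\epsilon c)\leq\mp\epsilon\tau$. Adding these two inequalities gives $c\in\Vect F_0$. \qed

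\subsection{Proof of the second inclusion}
We first check that a $C^1$ critical subsolution $u$ cannot be strict at a point $z\in\Azero$. Along a minimizer $\gamma$ from $z$ to $\sigma^nz$, we have $L-\frac{d}{ds}u(\gamma(s),s)\geq-\HH(du)\geq0$, and the integral of the left-hand side is $A(z,\sigma^nz)$. By Lemma~\ref{estimate}, the speed of $\gamma$ is bounded independently of $n$. If $u$ were strict at $z$, then $-\HH(du)$ would exceed a fixed positive number for a fixed time, and we would have $\delta(z)>0$.

Now let $c\in\Vect F_0$. After rescaling $c$, we have $\alpha(-c)=-\alpha(c)$. By \eqref{classes}, there are subcritical forms $\eta_\pm$ of classes $\pm(c,-\alpha(c))$. Their average is exact and subcritical, so it is the differential of a $C^1$ critical subsolution. This subsolution is nowhere strict on $\Azero$, so \eqref{mid} forces $\eta_+=\eta_-$ on $\Azero$. The form $(\eta_+-\eta_-)/2$ has class $(c,-\alpha(c))$ and vanishes on $\Azero$. Hence $c\in G_0$. \qed

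\end{document}
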